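\documentclass[11pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\allowdisplaybreaks

\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Explicit Boolean Functions Whose Secure \\ Computation Costs More Than Their Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study perfectly secure three-party computation, in which Alice and Bob hold $k$-bit inputs, Charlie is to learn a Boolean function of them, and the parties may interact without restriction. Data, Prabhakaran and Prabhakaran asked for an explicit Boolean function for which the communication on Charlie's two links must significantly exceed the total input length $2k$. We solve this problem. We first prove a general lower bound in terms of the correlation between the function and its relabelings. The bound holds for any number of rounds and any amount of communication between Alice and Bob. Applying it to Li's two-source non-malleable extractor, we obtain a polynomial-time computable function that requires $(2+\delta)k$ bits for a constant $\delta>0$. We also show that almost all Boolean functions require $3k-O(\log k)$ bits, which was previously known only for non-interactive protocols. As a consequence, these functions have no protocol that is optimal on all links at once. Finally, we determine the non-interactive cost of a simple explicit function to be $3k+O(1)$, and show that interaction lowers it to $2k+O(1)$.
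\end{abstract}

\section{Introduction}

This paper concerns the amount of communication needed for secure computation among three parties. Alice holds $x$, Bob holds $y$, and Charlie has to output $f(x,y)$ with zero error. Every two parties share a private bidirectional link, and all parties follow the protocol. Alice and Bob must learn nothing about each other's input, and Charlie must learn nothing beyond $f(x,y)$. Every function can be computed in this way~\cite{BGW,CCD}. The quantity of interest is $\mC(f)$, the least total communication on the two links of Charlie.

For $k$-bit inputs, $2k$ bits suffice if privacy is not required. The basic question is whether privacy can force significantly more when the output is a single bit. For a Boolean function, either one of Charlie's links can be reduced to $k+1$ bits at the expense of the other. Hence lower bounds for individual links never add up to more than $2k+2$, and an answer has to come from a trade-off between the two links.

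\subsection{Related Works}

Feige, Kilian and Naor~\cite{FKN} introduced the non-interactive version of the model, now called \emph{private simultaneous messages} (PSM). There, Alice and Bob share randomness and each sends one message to Charlie. They stated a lower bound of $3k-O(1)$ bits for a random Boolean function. Applebaum, Holenstein, Mishra and Shayevitz~\cite{AHMS} found a gap in the proof, and established a bound of $3k-O(\log k)$ for a random function. Shinagawa and Nuida~\cite{SN} determined the PSM cost of several concrete functions on few bits. For general upper bounds, see Beimel \textit{et al}.~\cite{BIKK} and the recent work~\cite{QPSM}.

Data, Prabhakaran and Prabhakaran~\cite{DPP14,DPP16} developed lower bounds for the interactive model. They showed that Charlie needs about $3k$ bits for an explicit function whose output has $k-1$ bits, and they left open the problem of finding an explicit \emph{Boolean} function whose cost significantly exceeds the input length. A partial answer was given in~\cite{AHMS}, where the PSM bound was extended to a function computed by polynomial-size circuits, or in polynomial time under a complexity assumption. That argument does not cover interaction. To our knowledge, no interactive lower bound above $2k+O(1)$ was known for any Boolean function, explicit or not. By~\cite{BGW}, a superlinear bound for an explicit function would imply a superlinear circuit lower bound, so the problem is one about the leading constant.

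Our proofs draw on several earlier ideas. Comparing two executions in which Charlie has the same view is the method of~\cite{FKN,AHMS}, and our parameter $\mu(f)$ is an approximate analogue of the similar rectangles of~\cite{AHMS}. We use the structural lemmas and the information inequality of~\cite{DPP14,DPP16}. We also use the fact that zero-error correctness depends only on supports, so that a distribution can be exchanged for another with the same relevant marginals. This is done for input distributions in~\cite{DPP14,DPP16} and, in network function computation, by Guang, Yang and Zhang~\cite{GYZ}. Here it is done for the transcripts.

The explicit function is a two-source non-malleable extractor. These objects were defined by Cheraghchi and Guruswami~\cite{CG} and first constructed by Chattopadhyay, Goyal and Li~\cite{CGL}. Goldreich and Wigderson~\cite{GW} related them to graphs without approximate symmetries. We need exponentially small error, which was achieved by Li~\cite{Li}.

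\subsection{Contributions and Organization of the Paper}

\begin{itemize}
\item Section~\ref{sec:prelim} specifies the model and the cost $\mC(f)$.
\item Section~\ref{sec:prep} collects the properties of transcripts that we need. It also introduces the autocorrelation $\mu(f)$ of a Boolean function and proves a weighted inequality for it.
\item Section~\ref{sec:bound} proves a lower bound on $\mC(f)$ in terms of $\mu(f)$, valid for all interactive protocols (Theorem~\ref{thm:main}).
\item Section~\ref{sec:app} solves the problem of~\cite{DPP14,DPP16}: a polynomial-time computable Boolean function has $\mC(f)\geq(2+\delta)k$, with no unproved assumption (Theorem~\ref{thm:explicit}). Almost all functions have $\mC(f)\geq 3k-O(\log k)$ (Theorem~\ref{thm:random}). We then compare the two models. We give a simple function whose PSM cost lies between $3k-4$ and $3k+1$, and whose interactive cost is $2k+O(1)$ (Theorem~\ref{thm:psm}).
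\item Section~\ref{sec:disc} discusses the scope of the results and the remaining questions.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Model of Secure Three-Party Computation}

Let $f:\mX\times\mY\to\{0,1\}$, where $\mX$ and $\mY$ are finite. We view $f$ as a matrix with rows indexed by $\mX$, and always assume that it has a nonconstant row and a nonconstant column. We call $f$ \emph{reduced} if its rows are distinct and its columns are distinct. Logarithms are to base $2$.

Each party has private coins, which are independent of each other and of the inputs. A \emph{protocol} proceeds in steps. In each step, a prescribed party sends a binary string, possibly empty, to a prescribed other party. The string is a function of the sender's input (if any), its coins and the messages it has received. The number of steps need not be bounded, but for every input the protocol terminates with probability one. A synchronous round can be written as six such steps. Charlie finally produces an output from his coins and messages.

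The \emph{transcript} of a link is the sequence of messages sent on it in both directions. We write
\[
M\ \text{(Alice--Bob)},\qquad A\ \text{(Alice--Charlie)},\qquad B\ \text{(Bob--Charlie)}
\]
for the three transcripts. They take countably many values.

\begin{definition}\label{def:secure}
A protocol for $f$ is \emph{secure} if, on every input $(x,y)$,
\begin{enumerate}
\item Charlie outputs $f(x,y)$ with probability one;
\item the distribution of $(M,A)$ depends only on $x$, and that of $(M,B)$ depends only on $y$;
\item the distribution of $(A,B)$ depends only on $f(x,y)$.
\end{enumerate}
\end{definition}

This is perfect security as defined in~\cite{DPP14,DPP16}, for one evaluation of $f$ and any input distribution of full support. Given $(A,B)$, Charlie's coins are independent of the inputs. Thus condition~1) yields a \emph{decoding function} $\psi$ such that $\psi(A,B)=f(x,y)$ with probability one.

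\subsection{Communication Cost}

Consider a secure protocol. The distribution of $A$ depends only on $x$ by condition~2), and only on $f(x,y)$ by condition~3). Some row of $f$ takes both values, so this distribution is the same for all inputs. The same holds for $B$. We may therefore define, without reference to an input distribution,
\[
\mC(f)\triangleq\inf\big\{H(A)+H(B):\ \text{secure protocols for }f\big\}.
\]
With the usual convention that messages are prefix-free, the entropy of a transcript is at most its expected length~\cite{DPP16}. So a lower bound on $\mC(f)$ bounds the expected number of bits on Charlie's links, for every input.

A \emph{PSM protocol} is a secure protocol of the following form. Alice sends Bob a random string that is independent of her input, and then each of them sends one message to Charlie. We write $\mC_{\rm PSM}(f)$ for the infimum over such protocols. Clearly $\mC(f)\leq\mC_{\rm PSM}(f)$.

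\begin{example}[\cite{FKN}]\label{ex:fkn}
Let $\mX=\mY=\F_2^k$ and let $f$ be arbitrary. Alice and Bob share a uniform $r\in\F_2^k$ and independent uniform bits $t_u$, $u\in\F_2^k$. They send
\[
A=(x+r,\ t_{x+r}),\qquad B=\big(f(u+r,y)+t_u:\ u\in\F_2^k\big).
\]
Charlie adds $t_{x+r}$ to the entry of $B$ at $x+r$. The pair $(x+r,B)$ is uniform, and the remaining bit is determined by this pair and $f(x,y)$. So the protocol is secure, and $H(A)=k+1$. Exchanging the roles of Alice and Bob gives a protocol with $H(B)=k+1$.
\end{example}

\section{Preparatory Results}\label{sec:prep}

In this section and the next, $N_1=|\mX|$ and $N_2=|\mY|$.

\subsection{Transcripts of a Secure Protocol}\label{subsec:transcripts}

Fix a secure protocol for a reduced function $f$, with $H(A)+H(B)<\infty$. Run it on independent uniform inputs $X$ and $Y$. We use $P$ for the resulting joint distribution and for its marginals and conditionals. The following facts are from~\cite{DPP14,DPP16}. A proof is included in Appendix~\ref{app:dpp}.

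\begin{lemma}[\cite{DPP14,DPP16}]\label{lem:dpp}
The following statements hold.
\begin{enumerate}
\item There are nonnegative functions $p_x$, $q_y$ and $c$ such that
\begin{equation}\label{eq:factor}
P(m,a,b\,|\,x,y)=p_x(m,a)\,q_y(m,b)\,c(a,b).
\end{equation}
\item $X$ is independent of $(M,B)$, and $X$ is independent of $A$. Likewise, $Y$ is independent of $(M,A)$, and $Y$ is independent of $B$.
\item There are functions $\xi$ and $\eta$ such that $X=\xi(M,A)$ and $Y=\eta(M,B)$.
\item $I(A;B|M)\leq I(A;B)$.
\end{enumerate}
\end{lemma}

We record two consequences. The first says that decoding is correct for any three transcripts that are pairwise possible.

\begin{lemma}\label{lem:support}
If $P(m,a)$, $P(m,b)$ and $P(a,b)$ are all positive, then
$f\big(\xi(m,a),\eta(m,b)\big)=\psi(a,b)$.
\end{lemma}
\begin{IEEEproof}
Let $x=\xi(m,a)$ and $y=\eta(m,b)$. The three hypotheses imply $p_x(m,a)>0$, $q_y(m,b)>0$ and $c(a,b)>0$, respectively. By~\eqref{eq:factor}, the pair $(a,b)$ has positive probability on input $(x,y)$.
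\end{IEEEproof}

The second says that any dependence among the transcripts is paid for on Charlie's links. Put
\begin{equation}\label{eq:sigma}
\sigma\triangleq I(A;B|M),\qquad \Delta\triangleq H(A)+H(B)-\log(N_1N_2).
\end{equation}

\begin{lemma}\label{lem:budget}
$\Delta\geq I(M;A)+I(M;B)+2\sigma$.
\end{lemma}
\begin{IEEEproof}
By parts 3) and 2) of Lemma~\ref{lem:dpp}, $H(A|M,B)\geq H(X|M,B)=\log N_1$. Hence
\[
H(A)=I(M;A)+I(A;B|M)+H(A|M,B)\geq I(M;A)+\sigma+\log N_1.
\]
Add the corresponding inequality for $B$.
\end{IEEEproof}

\subsection{Autocorrelation of a Boolean Function}

A \emph{shift} of $\mX$ is a set $S\subseteq\mX\times\mX$ that contains no pair $(x,x)$, and in which no two pairs have the same first entry or the same second entry. Equivalently, $S$ is a partial injection without fixed points. Shifts of $\mY$ are defined in the same way. For matrices $\alpha\in\mathbb{R}^{\mX\times\mX}$ and $\beta\in\mathbb{R}^{\mY\times\mY}$, let
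\[
K_f(\alpha,\beta)\triangleq\sum_{x,x'}\sum_{y,y'}\alpha(x,x')\,\beta(y,y')\,(-1)^{f(x,y)+f(x',y')}.
\]

\begin{definition}\label{def:mu}
The \emph{autocorrelation} of $f$ is
\[
\mu(f)\triangleq\max_{S,T}\frac{|K_f(\mathbf{1}_S,\mathbf{1}_T)|}{\sqrt{|S|\,|T|}},
\]
where $S$ and $T$ range over the nonempty shifts of $\mX$ and $\mY$. We also put
\[
\lambda(f)\triangleq\frac{\mu(f)}{\sqrt{N_1N_2}}+\frac{1}{\sqrt{N_1}}+\frac{1}{\sqrt{N_2}}.
\]
\end{definition}

The next lemma passes from shifts to nonnegative weights. We write $\|\alpha\|$ for the sum of the entries of $\alpha$, and $\tr\alpha$ for the sum of its diagonal entries.

\begin{lemma}\label{lem:weighted}
Let $\alpha$ and $\beta$ be nonnegative, and let $\theta_1,\theta_2>0$. Suppose that all row and column sums of $\alpha$ are at most $\theta_1/N_1$, and all those of $\beta$ are at most $\theta_2/N_2$. Then
\[
|K_f(\alpha,\beta)|\leq\sqrt{\theta_1\theta_2}\left(\mu(f)\sqrt{\frac{\|\alpha\|\,\|\beta\|}{N_1N_2}}+\sqrt{(\tr\alpha)\,\|\beta\|}+\sqrt{\|\alpha\|\,\tr\beta}\right).
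\]
\end{lemma}
\begin{IEEEproof}
Let $\alpha^\circ$ and $\beta^\circ$ be obtained by setting the diagonals to zero. A nonnegative square matrix with row and column sums at most one is a convex combination of partial permutation matrices~\cite{Mirsky}. Applying this to $N_1\alpha^\circ/\theta_1$ and $N_2\beta^\circ/\theta_2$, we obtain independent random shifts $S$ and $T$, possibly empty, with
\[
\alpha^\circ=\frac{\theta_1}{N_1}\,\E\mathbf{1}_S,\qquad \beta^\circ=\frac{\theta_2}{N_2}\,\E\mathbf{1}_T.
\]
In particular, $\E|S|\leq N_1\|\alpha\|/\theta_1$ and $\E|T|\leq N_2\|\beta\|/\theta_2$. By bilinearity and the concavity of the square root,
\[
|K_f(\alpha^\circ,\beta^\circ)|\leq\frac{\theta_1\theta_2}{N_1N_2}\,\mu(f)\sqrt{\E|S|\cdot\E|T|}\leq\mu(f)\sqrt{\frac{\theta_1\theta_2\,\|\alpha\|\,\|\beta\|}{N_1N_2}}.
\]
The terms with $x=x'$ or $y=y'$ contribute at most $(\tr\alpha)\|\beta\|+\|\alpha\|\tr\beta$ in absolute value. Since $\|\alpha\|\leq\theta_1$ and $\|\beta\|\leq\theta_2$, each of these two products is a number $z\in[0,\theta_1\theta_2]$, and so satisfies $z\leq\sqrt{\theta_1\theta_2z}$.
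\end{IEEEproof}

\section{Lower Bound on the Communication Cost $\mC(f)$}\label{sec:bound}

\subsection{Lower Bound}

We now state the general bound. Its proof is given in Section~\ref{subsec:proof}.

\begin{theorem}\label{thm:main}
Let $f$ be reduced. For every secure protocol for $f$, the excess $\Delta=H(A)+H(B)-\log(N_1N_2)$ is nonnegative and satisfies
\begin{equation}\label{eq:main}
\Delta+8\log(\Delta+6)+8\ \geq\ 2\log\frac{1}{\lambda(f)}.
\end{equation}
\end{theorem}

Thus a function can be computed at a cost close to its input length only if it is strongly correlated with a relabeling of itself. The inner product shows how such a symmetry is used.

\begin{example}\label{ex:ip}
Let $f(x,y)=\ip{x}{y}$ on $\F_2^k\times\F_2^k$. For all $r,s\in\F_2^k$,
\begin{equation}\label{eq:ip}
\ip{x}{y}=\ip{x+r}{y+s}+\ip{x+r}{s}+\ip{r}{y}.
\end{equation}
With shared uniform $r,s$ and a shared uniform bit $t$, the messages
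\[
A=\big(x+r,\ \ip{x+r}{s}+t\big),\qquad B=\big(y+s,\ \ip{r}{y}+t\big)
\]
form a well-known secure protocol of cost $2k+2$. The same translations witness a large autocorrelation. Fix nonzero $r$ and $s$, and take
\[
S=\{(x,x+r):\ip{x}{s}=0\},\qquad T=\{(y,y+s):\ip{r}{y}=0\}.
\]
Every term of $K_f(\mathbf{1}_S,\mathbf{1}_T)$ indexed by $S\times T$ equals $(-1)^{\ip{r}{s}}$. So $\mu(f)\geq2^{k-1}$ and $\lambda(f)\geq1/2$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

We may assume $H(A)+H(B)<\infty$, and we use the notation of Section~\ref{subsec:transcripts}. Lemma~\ref{lem:budget} gives $\Delta\geq0$. The letters $m$, $a$ and $b$ range over values of positive marginal probability.

In a PSM protocol, $A$ and $B$ are independent given $M$. With interaction this fails, and Charlie may see only an exponentially small fraction of the pairs $(a,b)$ that are separately consistent with $M$. We therefore introduce the distribution
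\[
Q(m,a,b)\triangleq P(m)\,P(a|m)\,P(b|m).
\]
It has the same $(M,A)$ and $(M,B)$ marginals as $P$, and
\begin{equation}\label{eq:div}
D(P_{MAB}\,\|\,Q_{MAB})=I(A;B|M)=\sigma.
\end{equation}
We will show that a small $\lambda(f)$ forces $Q$ to put little weight on the pairs $(a,b)$ that actually occur, unless $A$ and $B$ carry much information about $M$. Both alternatives are expensive by Lemma~\ref{lem:budget}.

For $P(m,a)>0$ and $P(m,b)>0$, define the \emph{levels}
\[
u(m,a)\triangleq\max\left\{0,\left\lceil\log\frac{P(a|m)}{P(a)}\right\rceil\right\},\qquad
v(m,b)\triangleq\max\left\{0,\left\lceil\log\frac{P(b|m)}{P(b)}\right\rceil\right\}.
\]
Let $U=u(M,A)$, $V=v(M,B)$ and $W=(U,V)$. We write $P(a,b,w)$ and $Q(a,b,w)$ for the distributions of $(A,B,W)$ under $P$ and $Q$. The following lemma is the main step.

\begin{lemma}\label{lem:moment}
For every pair $w=(i,j)$ of nonnegative integers,
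\[
\sum_{(a,b):\,P(a,b)>0}\frac{Q(a,b,w)^2}{P(a)P(b)}\ \leq\ \lambda(f)\,2^{(i+j)/2}.
\]
\end{lemma}
\begin{IEEEproof}
Let $\varphi_m(a)=P(a|m)/P(a)$ if $P(m,a)>0$ and $u(m,a)=i$, and let $\varphi_m(a)=0$ otherwise. Define $\gamma_m(b)$ in the same way from $P(b|m)/P(b)$ and the condition $v(m,b)=j$. Terms with a zero weight are omitted from all sums below, so $\xi$ and $\eta$ are evaluated only where they are defined. We have $0\leq\varphi_m(a)\leq2^i$. Since $X$ is independent of $M$ and is also independent of $A$,
\begin{align}
\sum_{a:\,\xi(m,a)=x}P(a)\,\varphi_m(a)&\leq \Pr\{X=x\,|\,M=m\}=\frac1{N_1},\label{eq:given-m}\\
\sum_{m:\,\xi(m,a)=x}P(m)\,\varphi_m(a)&\leq \Pr\{X=x\,|\,A=a\}=\frac1{N_1}.\label{eq:given-a}
\end{align}
The analogous bounds hold for $\gamma$. For \emph{every} pair $(a,b)$, define
\[
G(a,b)\triangleq\sum_mP(m)\,\varphi_m(a)\,\gamma_m(b)\,(-1)^{f(\xi(m,a),\,\eta(m,b))}.
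\]
If $P(a,b)>0$, then by Lemma~\ref{lem:support} all nonzero terms of this sum have the sign $(-1)^{\psi(a,b)}$. For such a pair,
\[
|G(a,b)|=\sum_mP(m)\,\varphi_m(a)\,\gamma_m(b)=\frac{Q(a,b,w)}{P(a)P(b)}.
\]
Hence the sum in the lemma is at most
\[
\Sigma\triangleq\sum_{a,b}P(a)P(b)\,G(a,b)^2,
\]
where $a$ and $b$ now range independently.

For two values $m$ and $m'$, define the nonnegative matrices
\begin{align*}
\alpha_{mm'}(x,x')&\triangleq\sum_{a:\ \xi(m,a)=x,\ \xi(m',a)=x'}P(a)\,\varphi_m(a)\,\varphi_{m'}(a),\\
\beta_{mm'}(y,y')&\triangleq\sum_{b:\ \eta(m,b)=y,\ \eta(m',b)=y'}P(b)\,\gamma_m(b)\,\gamma_{m'}(b).
\end{align*}
Let $\E'$ denote the average over $(m,m')$ with weights $P(m)P(m')$. The functions $\varphi$ and $\gamma$ are bounded, so all sums converge absolutely. Expanding the square gives
\begin{equation}\label{eq:expand}
\Sigma=\E'\,K_f(\alpha_{mm'},\beta_{mm'}).
\end{equation}
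Bounding one of the two factors $\varphi$ by $2^i$ and applying~\eqref{eq:given-m} to the other, we see that all row and column sums of $\alpha_{mm'}$ are at most $2^i/N_1$. By~\eqref{eq:given-a}, applied to both $m$ and $m'$,
\[
\E'\alpha_{mm'}(x,x')\leq\sum_aP(a)\,\frac1{N_1^2}=\frac1{N_1^2}\qquad\text{for all }x,x'.
\]
Thus $\E'\|\alpha_{mm'}\|\leq1$ and $\E'\tr\alpha_{mm'}\leq1/N_1$. In the same way, the row and column sums of $\beta_{mm'}$ are at most $2^j/N_2$, while $\E'\|\beta_{mm'}\|\leq1$ and $\E'\tr\beta_{mm'}\leq1/N_2$.

Apply Lemma~\ref{lem:weighted} to~\eqref{eq:expand} with $\theta_1=2^i$ and $\theta_2=2^j$, and then apply the Cauchy--Schwarz inequality to each of the three averages. This gives
\[
\Sigma\leq2^{(i+j)/2}\left(\frac{\mu(f)}{\sqrt{N_1N_2}}+\frac1{\sqrt{N_1}}+\frac1{\sqrt{N_2}}\right)=\lambda(f)\,2^{(i+j)/2},
\]
as required.
\end{IEEEproof}

We next bound the levels. From now on, expectations and entropies are taken under $P$.

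\begin{lemma}\label{lem:levels}
$\E[U+V]+2\sigma\leq\Delta+4$ and $H(W)\leq2\log(\Delta+6)+1$.
\end{lemma}
\begin{IEEEproof}
Let $\iota=\log\big(P(A|M)/P(A)\big)$, so that $\E\iota=I(M;A)$. Writing $t=P(a|m)/P(a)$, the negative part of $\iota$ has mean
\[
\sum_{(m,a):\,0<t<1}P(m)P(a)\,t\log\frac1t\ \leq\ \frac{\log e}{e}<1.
\]
As $U\leq\max\{0,\iota\}+1$, we get $\E U\leq I(M;A)+2$. Similarly $\E V\leq I(M;B)+2$, and the first claim follows from Lemma~\ref{lem:budget}.

Among distributions on the nonnegative integers with a given mean, the geometric one has the largest entropy. Hence $H(U)\leq\log\big(e(1+\E U)\big)$, and likewise for $V$. By concavity and the first claim,
\[
H(W)\leq2\log\Big(e\Big(1+\frac{\Delta+4}{2}\Big)\Big)=2\log(\Delta+6)+2\log\frac e2.
\]
The last term is less than $1$.
\end{IEEEproof}

We can now finish the proof of the theorem. Consider the positive random variable
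\[
\Gamma\triangleq\frac{P(W)\,Q(A,B,W)^2\,2^{-(U+V)/2}}{P(A,B,W)\,P(A)\,P(B)}.
\]
By Lemma~\ref{lem:moment}, $\E\Gamma\leq\sum_wP(w)\lambda(f)=\lambda(f)$. Jensen's inequality gives
\begin{align}
\log\lambda(f)\geq\E\log\Gamma
={}&-2D(P_{ABW}\,\|\,Q_{ABW})+\big[H(A)+H(B)-H(A,B,W)\big]\nonumber\\
&-H(W)-\tfrac12\E[U+V].\label{eq:jensen}
\end{align}
The triple $(A,B,W)$ is a function of $(M,A,B)$, so the divergence is at most $\sigma$ by~\eqref{eq:div} and data processing. In particular, all terms are finite. The bracket is at least $I(A;B)-H(W)$, which is at least $\sigma-H(W)$ by part~4) of Lemma~\ref{lem:dpp}. Therefore~\eqref{eq:jensen} implies
\[
2\log\frac1{\lambda(f)}\leq2\sigma+\E[U+V]+4H(W).
\]
By Lemma~\ref{lem:levels}, the right-hand side is at most $\Delta+8\log(\Delta+6)+8$. This proves Theorem~\ref{thm:main}.

\section{Hard Functions and Comparison with Non-Interactive Protocols}\label{sec:app}

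In this section, both inputs have $k$ bits and $N=2^k$.

\subsection{Explicit Functions and Random Functions}

We use the following result. It is the two-source non-malleable extractor of Li, with both entropy thresholds set to $3k/4$ and the output truncated to its first bit.\footnote{The theorem in~\cite{Li} allows min-entropy $(2/3+\gamma)k$ for the first source, for any constant $\gamma>0$. For the second source it allows any min-entropy $\kappa\geq C\log k$, and the error is $2^{-\Omega(\kappa)}$.}

\begin{theorem}[Li~\cite{Li}]\label{thm:li}
There are a constant $\delta\in(0,1/8]$ and a polynomial-time computable family of functions $f_k:\{0,1\}^k\times\{0,1\}^k\to\{0,1\}$ such that the following holds for all sufficiently large $k$. Let $X$ and $Y$ be independent, each of min-entropy at least $3k/4$. Let $g,h:\{0,1\}^k\to\{0,1\}^k$ be maps, at least one of which has no fixed point. Then
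\[
\big(f_k(X,Y),\ f_k(g(X),h(Y))\big)\quad\text{and}\quad\big(Z,\ f_k(g(X),h(Y))\big)
\]
are within total variation distance $2^{-\delta k}$, where $Z$ is an independent uniform bit.
\end{theorem}

\begin{theorem}\label{thm:explicit}
For the functions $f_k$ of Theorem~\ref{thm:li} and all sufficiently large $k$,
\[
\mC(f_k)\ \geq\ (2+2\delta)k-8\log(k+6)-16\ \geq\ (2+\delta)k.
\]
\end{theorem}
\begin{IEEEproof}
Write $f=f_k$ and $\varepsilon=2^{-\delta k}\geq N^{-1/8}$. Under the hypotheses of Theorem~\ref{thm:li},
\begin{equation}\label{eq:nm}
\big|\E(-1)^{f(X,Y)+f(g(X),h(Y))}\big|\leq2\varepsilon.
\end{equation}

We first bound $\mu(f)$. Let $S$ and $T$ be nonempty shifts. If one of them has fewer than $N^{3/4}$ pairs, then
\[
\frac{|K_f(\mathbf{1}_S,\mathbf{1}_T)|}{\sqrt{|S||T|}}\leq\sqrt{|S||T|}\leq N^{7/8}\leq\varepsilon N.
\]
Otherwise, extend $S$ and $T$ to maps $g$ and $h$ without fixed points, and let $X$ and $Y$ be uniform on the first entries of $S$ and $T$. Then~\eqref{eq:nm} gives
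\[
|K_f(\mathbf{1}_S,\mathbf{1}_T)|\leq2\varepsilon|S||T|\leq2\varepsilon N\sqrt{|S||T|}.
\]
Hence $\mu(f)\leq2\varepsilon N$.

The function $f$ need not be reduced. Let $\mathcal{D}$ be the set of those $x$ whose row equals some other row, and suppose that $|\mathcal{D}|\geq N^{3/4}$. Choose $g$ without fixed points that maps every $x\in\mathcal{D}$ to an input with the same row, and let $h$ be the identity. Take $X$ uniform on $\mathcal{D}$ and $Y$ uniform. The left-hand side of~\eqref{eq:nm} is then $1$, which is impossible for large $k$. So $f$ has at least $N-N^{3/4}\geq N/2$ distinct rows. The same argument applies to the columns.

Keep one row from each class of equal rows, and one column from each class of equal columns. The resulting restriction $f^*$ is reduced, and its sides satisfy $N/2\leq N_1,N_2\leq N$. A shift of a subset is a shift of the whole set, so $\mu(f^*)\leq\mu(f)$ and
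\[
\lambda(f^*)\leq4\varepsilon+4N^{-1/2}\leq8\varepsilon.
\]
A secure protocol for $f$ is also a secure protocol for $f^*$, with the same $H(A)$ and $H(B)$. Let $\Delta$ be its excess with respect to $f^*$. By Theorem~\ref{thm:main}, either $\Delta>k$ or
\[
\Delta\geq(2\delta k-6)-8\log(k+6)-8.
\]
The displayed inequality thus holds in both cases. Adding $\log(N_1N_2)\geq2k-2$ completes the proof.
\end{IEEEproof}

For a random function, the autocorrelation is much smaller.

\begin{lemma}\label{lem:random}
A uniformly random $f:\{0,1\}^k\times\{0,1\}^k\to\{0,1\}$ satisfies $\mu(f)\leq4\sqrt{kN}$ with probability at least $1-2e^{-N}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:random}.
\end{IEEEproof}

\begin{theorem}\label{thm:random}
All but a fraction $2e^{-N}+N^22^{-N}$ of the Boolean functions on $\{0,1\}^k\times\{0,1\}^k$ satisfy
\[
\mC(f)\geq3k-9\log(k+6)-14.
\]
\end{theorem}
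\begin{IEEEproof}
A random function has two equal rows or two equal columns with probability at most $N^22^{-N}$. By Lemma~\ref{lem:random}, we may thus assume that $f$ is reduced and $\lambda(f)\leq6\sqrt{k/N}$. The right-hand side of~\eqref{eq:main} is then at least $k-\log k-6$. So for every secure protocol, either $\Delta>k$ or $\Delta\geq k-\log k-8\log(k+6)-14$.
\end{IEEEproof}

Following~\cite{DPP14}, a secure protocol is \emph{communication-ideal} if it attains the least possible transcript entropy on every link simultaneously. Such protocols were found there for several functions, and it was asked which functions have them.

\begin{cor}\label{cor:ideal}
For large $k$, the function $f_k$ has no communication-ideal protocol. The same is true of all but a vanishing fraction of the Boolean functions.
\end{cor}
\begin{IEEEproof}
By Example~\ref{ex:fkn}, such a protocol would have $H(A)\leq k+1$ and $H(B)\leq k+1$. This contradicts Theorem~\ref{thm:explicit} or Theorem~\ref{thm:random}.
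\end{IEEEproof}

The bounds also apply to two-party computation with correlated randomness~\cite{IKMOP}. In that model, a dealer gives Alice and Bob discrete random variables $R_1$ and $R_2$, with $(R_1,R_2)$ independent of the inputs. The two parties then communicate freely. Say that the protocol \emph{securely shares} $f$ if they always output bits $z_1$ and $z_2$ with $z_1+z_2=f(x,y)$ in $\F_2$, and the distribution of each party's entire view depends only on its own input.

\begin{cor}
If a protocol securely shares $f$, then $H(R_1)+H(R_2)\geq\mC(f)-2$.
\end{cor}
\begin{IEEEproof}
Let Charlie act as the dealer. After the protocol, Alice sends Bob a fresh uniform bit $t$, and they send $z_1+t$ and $z_2+t$ to Charlie. Given $(R_1,R_2)$, these two bits are uniform subject to their sum being $f(x,y)$. We obtain a secure three-party protocol with $H(A)\leq H(R_1)+1$ and $H(B)\leq H(R_2)+1$.
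\end{IEEEproof}

\subsection{Comparison with Private Simultaneous Messages}

Without interaction, the constant $3$ is attained by a much simpler function. Let $n=k-1\geq1$. Alice holds a bit $d$ and a vector $x\in\F_2^n$, and Bob holds a bit $e$ and a vector $y\in\F_2^n$. Define
\[
F_k\big((d,x),(e,y)\big)\triangleq(d\vee e)\wedge\ip{x}{y}.
\]

\begin{theorem}\label{thm:psm}
$3k-4\leq\mC_{\rm PSM}(F_k)\leq3k+1$, whereas $\mC(F_k)=2k+O(1)$.
\end{theorem}
\begin{IEEEproof}
We prove the PSM lower bound here. The other bounds are proved in Appendix~\ref{app:psm}.

Fix a PSM protocol. For a value $m$ of the shared string, let $\mathcal{A}_{d,x}(m)$ and $\mathcal{B}_{e,y}(m)$ be the sets of possible messages of Alice and Bob. The messages are independent given $m$ and the inputs. Hence
\begin{equation}\label{eq:rect}
\psi(a,b)=(d\vee e)\wedge\ip{x}{y}\qquad\text{for all }a\in\mathcal{A}_{d,x}(m),\ b\in\mathcal{B}_{e,y}(m).
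\end{equation}
Taking $e=1$ and varying $y$, we see that $(m,a)$ determines $x$. Similarly, $(m,b)$ determines $y$.

Consider two executions. In the first, $d=e=0$, the vectors $X,Y$ are independent and uniform, and the shared string is $M$. In the second, $d=e=1$, the pair $(X',Y')$ is uniform subject to $\ip{X'}{Y'}=0$, and the shared string is $M'$. Both executions have output $0$, so their messages have the same distribution. Couple them so that they have the same $(A,B)$ and are independent given $(A,B)$.

Fix a possible value $(m,m')$ of $(M,M')$. Let $x'$ be any value of $X'$, and $y'$ any value of $Y'$, that is possible given $(m,m')$. They need not occur together. There are $x,y$ and messages
\[
a\in\mathcal{A}_{0,x}(m)\cap\mathcal{A}_{1,x'}(m'),\qquad b\in\mathcal{B}_{0,y}(m)\cap\mathcal{B}_{1,y'}(m').
\]
By~\eqref{eq:rect}, used with $m'$ and with $m$, we get $\ip{x'}{y'}=\psi(a,b)=0$. So the possible values of $X'$ and of $Y'$ span mutually orthogonal subspaces of $\F_2^n$, and $H(X',Y'|M,M')\leq n$.

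There are at least $2^{2n-1}$ orthogonal pairs, so $H(X',Y'|M')\geq2n-1$. Also $H(A,B|M)\geq H(X,Y|M)=2n$. By data processing,
\[
n-1\leq I(X',Y';M|M')\leq I(X',Y',M';M)\leq I(A,B;M)\leq H(A)+H(B)-2n.
\]
Thus $H(A)+H(B)\geq3n-1=3k-4$.
\end{IEEEproof}

Theorem~\ref{thm:psm} gives a bound of the form $3k-O(1)$ stated in~\cite{FKN}, for an explicit function and without assumptions. It also shows that a PSM lower bound of $3k$ need not survive interaction.

\section{Discussion}\label{sec-discussion}\label{sec:disc}

We have shown that perfect privacy raises Charlie's communication by a constant factor above the input length for an explicit Boolean function, however the parties interact. For almost all Boolean functions the factor is at least $3/2-o(1)$.

The constant $\delta$ in Theorem~\ref{thm:explicit} is inherited from~\cite{Li}, and we have not estimated it. By Theorem~\ref{thm:main}, an explicit reduced function with $\mu(f)\leq N^{1/2+o(1)}$ would require $(3-o(1))k$ bits. Constructing one is open.

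The proof of Theorem~\ref{thm:main} uses privacy against Charlie only through the independence of $A$ and $X$, and of $B$ and $Y$. The messages $A=(x+r,s)$ and $B=(y+s,r)$ have this weaker property and determine both inputs. So a bound above $4k$ must use more of the privacy requirement.

Finally, our results concern a single evaluation with perfect security. Lemma~\ref{lem:support} relies on zero error, since an event that is rare under $P$ may be common under $Q$. We do not obtain bounds for protocols with constant error, or for the amortized cost of many evaluations.

\appendices

\section{Proof of Lemma~\ref{lem:dpp}}\label{app:dpp}

1) The transcripts equal $(m,a,b)$ if and only if each party, on receiving the incoming messages recorded there, sends the outgoing messages recorded there. These are three conditions on three independent sets of coins. Their probabilities are $p_x(m,a)$, $q_y(m,b)$ and $c(a,b)$.

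2) The distribution of $(M,B)$ given $(X,Y)$ depends only on $Y$, and $X$ is independent of $Y$. So $X$ is independent of $(M,B)$. We showed in Section~\ref{sec:prelim} that the distribution of $A$ does not depend on the inputs. The statements for $Y$ are symmetric.

3) Suppose that $(m,a)$ has positive probability for two inputs $x\neq x'$ of Alice. As $f$ is reduced, there is a $y$ with $f(x,y)\neq f(x',y)$. By condition~2) of Definition~\ref{def:secure}, $(m,a)$ has positive probability on input $(x,y)$. So $q_y(m,b)c(a,b)>0$ for some $b$. Since $p_x(m,a)$ and $p_{x'}(m,a)$ are positive, the pair $(a,b)$ occurs on both $(x,y)$ and $(x',y)$. This contradicts correctness. The argument for $Y$ is the same.

4) Let $M_t$, $A_t$ and $B_t$ be the transcripts after $t$ steps, and put
\[
J_t=I(A_t;B_t)-I(A_t;B_t|M_t).
\]
By the chain rule, $J_t$ is symmetric in the three transcripts. The mutual informations in all of its forms are finite, because $H(A)$ and $H(B)$ are finite. Clearly $J_0=0$.

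Suppose that the message $\tau$ is sent in step $t+1$. Let $L$ be the transcript so far of the link that carries it. Let $L'$ be that of the sender's other link, and $L''$ that of the third link. The inputs are independent. So the factorization in part~1), applied after $t$ steps, shows that the sender's input and coins are independent of $L''$ given $(L,L')$. Hence $I(\tau;L''|L,L')=0$. Writing $J_t=I(L;L'')-I(L;L''|L')$, we obtain
\[
J_{t+1}-J_t=I(\tau;L''|L)-I(\tau;L''|L,L')\geq0.
\]
So $J_t\geq0$ for all $t$. It remains to pass to the limit in
\[
J_t=H(A_t)-H(A_t|B_t)-H(A_t|M_t)+H(A_t|B_t,M_t).
\]
Replacing $A_t$ by $A$ changes each term by at most $H(A|A_t)$, which tends to zero. Since $H(A)<\infty$, conditional entropies of $A$ converge along increasing sequences of conditions. Therefore $J_t\to I(A;B)-I(A;B|M)$.

\section{Proof of Lemma~\ref{lem:random}}\label{app:random}

Fix nonempty shifts $S$ and $T$. Let $\nu=|S||T|$ and $K=K_f(\mathbf{1}_S,\mathbf{1}_T)$. For every $(x,x')\in S$ and $(y,y')\in T$, draw an arc from $(x,y)$ to $(x',y')$. The resulting digraph has no loops, and all in-degrees and out-degrees are at most one. It is a disjoint union of paths and cycles, so its arcs can be split into three classes of pairwise vertex-disjoint arcs.

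Write $K=K_1+K_2+K_3$ accordingly. Each $K_l$ is a sum of $\nu_l$ independent uniform signs, where $\nu_1+\nu_2+\nu_3=\nu$. By H\"older's inequality, for real $z$,
\[
\E e^{zK}\leq\prod_{l=1}^3\big(\E e^{3zK_l}\big)^{1/3}\leq e^{3z^2\nu/2}.
\]
Markov's inequality now gives $\Pr\{|K|>t\sqrt\nu\}\leq2e^{-t^2/6}$ for $t>0$.

In a shift, each of the $N$ elements has either no image or one of $N-1$ images. So there are at most $N^{2N}$ pairs $(S,T)$. Taking $t=4\sqrt{kN}$, we conclude that
\[
\Pr\{\mu(f)>4\sqrt{kN}\}\leq2\exp\Big(\big(2\ln2-\tfrac83\big)kN\Big)\leq2e^{-N}.
\]

\section{The Remaining Bounds of Theorem~\ref{thm:psm}}\label{app:psm}

\emph{The PSM upper bound.} Bob puts $y_0=ey$ and $y_1=y$, so that the value of $F_k$ is $\ip{x}{y_d}$. Alice and Bob share independent uniform vectors $r,s_0,s_1\in\F_2^n$ and bits $t_0,t_1,\pi$. Bob sends the two blocks
\[
\big(y_l+s_l,\ \ip{r}{y_l}+t_l\big),\qquad l\in\F_2,
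\]
placing block $l$ in position $l+\pi$. Alice sends
\[
\big(x+r,\ d+\pi,\ \ip{x+r}{s_d}+t_d\big).
\]
Charlie selects the block in position $d+\pi$ and recovers $\ip{x}{y_d}$ by~\eqref{eq:ip}. All transmitted bits other than Alice's last one are jointly uniform. That last bit is determined by the others and the output. So the protocol is secure, and it sends $3n+4=3k+1$ bits to Charlie.

\emph{The interactive upper bound.} Alice and Bob share uniform $r,s\in\F_2^n$ and send $x+r$ and $y+s$ to Charlie. By~\eqref{eq:ip}, $\ip{x}{y}$ is the sum of three bits, known to Charlie, Alice and Bob respectively. Thus $F_k$ is a fixed function of these three bits, $d$ and $e$. The parties evaluate it with fresh coins by the protocol of~\cite{BGW}, with the output going to Charlie alone. That protocol is perfectly private against each single party and has cost $O(1)$. Before it starts, each party has received only values that are independent of the inputs. So the whole protocol is secure, and its cost is $2n+O(1)$.

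\emph{The interactive lower bound.} The restriction of $F_k$ to $d=e=1$ is the inner product, which is reduced. Lemma~\ref{lem:budget} gives $\mC(F_k)\geq2n=2k-2$.

\end{document}
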